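\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Cr}{Cr}
\title[Representability over $\GF(q^2)$ and other fields]{Matroids Representable over $\GF(q^2)$ and Other Extensions of $\GF(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nelson conjectured that, for each prime power $q$, only finitely many classes of matroids are defined by representability over $\GF(q^2)$ together with other proper extensions of $\GF(q)$. We show that this is true for $q=2$ and false for every other $q$. The positive half extends the finiteness in Whittle's classification of ternary matroids to $\GF(4)$, in characteristic two. It follows from an absolute bound on the number of cross ratios of a representation.
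\end{abstract}
\maketitle

\section{Introduction}

If $\cF$ is a set of fields, then $\cM(\cF)$ denotes the class of matroids representable over every field in $\cF$. By a theorem of Tutte there are two such classes with $\GF(2)\in\cF$, and Whittle \cite{whittle} showed that there are six with $\GF(3)\in\cF$. We prove the following:

\begin{theorem}\label{finite}
Only finitely many classes have the form $\cM(\cF)$, where $\cF$ is a set of fields of characteristic two and $\GF(4)\in\cF$.
\end{theorem}

Some restriction on the fields is necessary. The free spikes are quaternary and each is representable over all large prime fields, but no finite prime field represents them all.

Nelson \cite{nelson} considered the sets $\cF$ of proper extensions of $\GF(q)$ that contain both $\GF(q^2)$ and a field with no $\GF(q^2)$-subfield. He proved that the classes $\cM(\cF)$ have only finitely many growth rate functions, and conjectured that the classes themselves are finite in number \cite[Conjecture 1.8]{nelson}. (The other conjecture of that paper was proved by Geelen and Nelson \cite{gn}.) Theorem~\ref{finite} confirms the case $q=2$. All other cases fail:

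\begin{theorem}\label{infinite}
If $q\ge3$ is a prime power, then there are infinitely many distinct classes $\cM(\{\GF(q^2),\GF(q^j)\})$ with $j\ge3$ odd.
\end{theorem}

Following Nelson and van Zwam \cite{nvz}, we call a matroid \emph{$\GF(q)$-regular} if it is representable over every proper extension of $\GF(q)$. Most of the paper is devoted to the next result, which implies Theorem~\ref{finite}.

\begin{theorem}\label{bounded}
There is an integer $c_{\ref{bounded}}$ so that, if $M$ is a $3$-connected quaternary matroid that is not $\GF(2)$-regular, then every representation of $M$ over a field of characteristic two has at most $c_{\ref{bounded}}$ cross ratios.
\end{theorem}

Another consequence is that a single finite field can stand in for all fields of characteristic two that avoid $\GF(4)$:

\begin{theorem}\label{onefield}
There is an odd integer $j$ so that a quaternary matroid is representable over some field of characteristic two with no $\GF(4)$-subfield if and only if it is representable over $\GF(2^j)$.
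\end{theorem}

The closest earlier results require high connectivity. Nelson and van Zwam \cite{nvz} showed that a highly connected matroid with a large projective geometry over $\GF(q)$ as a minor is $\GF(q)$-regular once it is representable over $\GF(q^2)$ and over $\GF(q^j)$ for some odd $j\ge3$. Grace \cite{grace} studied the highly connected members of several quaternary classes, using the structure theory announced by Geelen, Gerards and Whittle. We do not use that theory.

The proof of Theorem~\ref{bounded} has two parts. Sections~\ref{secbridge}--\ref{sectame} bound the number of cross ratios that can be seen near any one basis. Sections~\ref{seccorner} and~\ref{secunits} control distant bases. There we use valuations to show that all cross ratios lie in a finitely generated group, and then apply the unit equation. The proof uses compactness, and yields neither a value for $c_{\ref{bounded}}$ nor a list of the classes.

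\section{Preliminaries}

Our matroid terminology is that of Oxley \cite{oxley}. Except in Section~\ref{secladder}, all fields have characteristic two, and $\omega$ denotes an element of $\GF(4)-\GF(2)$.

The \emph{elements} of a matrix $A$ are its rows and columns. We write $A[Z]$ for the submatrix on a set $Z$ of elements, and $M[A]$ for the matroid of $[I\ A]$. Matrices are \emph{equivalent} if they differ by pivots and by scalings of rows and columns. A \emph{minor} of $A$ is a submatrix of an equivalent matrix. The connectivity of $A$ is that of $M[A]$. For disjoint sets $Q,R$ of elements, $\lambda(Q,R)$ is the sum of the ranks of the two submatrices with rows in one set and columns in the other. We write $\lambda(Q)$ when $R$ is the complement of $Q$, and $\kappa(Q,R)$ for the minimum of $\lambda(Q')$ over sets $Q'\supseteq Q$ disjoint from $R$. If a connected matrix has a $2$-separation, then each part of the associated $2$-sum is a submatrix, consisting of one side and one element of the other.

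A \emph{cross ratio} of $A$ is an $x\notin\{0,1\}$ such that $\left(\begin{smallmatrix}1&1\\1&x\end{smallmatrix}\right)$ is a minor of $A$. The set $\Cr(A)$ of cross ratios is closed under $x\mapsto1/x$ and $x\mapsto x+1$. Each cross ratio is a quotient of two products of two subdeterminants.

The nonzero entries of $A$ are the edges of a bipartite graph on its elements. The \emph{value} of an oriented cycle of this graph is the alternating product $e_1e_2^{-1}e_3\cdots$ of its entries. Pivoting on an edge of an induced cycle of length at least six, and deleting the ends of that edge, leaves an induced cycle of the same value. So an induced cycle has value $1$ if its submatrix is singular, and otherwise its value is a cross ratio. The values of the induced cycles determine $A$ up to scaling, and $A$ can be scaled so that its nonzero entries lie in the group they generate. See \cite{confine} for these facts.

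A \emph{paired matrix} is a matrix $A$ together with a matrix $\bar A$ over $\GF(4)$, having the same rows and columns, such that $M[A]=M[\bar A]$. Pivots and deletions are applied to both, and the two are scaled independently. Cross ratios and cycle values refer to $A$. A paired matrix is \emph{exceptional} if $M[A]$ is $3$-connected and not $\GF(2)$-regular.

We require five known results. The first is immediate from the presentation of the foundation of a matroid by Baker and Lorscheid \cite[Section 4]{bl}, which builds on \cite{grs}; see also the Lift Theorem of \cite{lift}.

\begin{theorem}\label{transfer}
Let $A$ be a matrix and $K$ be a field. Suppose that $f\colon\Cr(A)\cup\{1\}\to K^*$ fixes $1$ and preserves all equations of the forms $x+y=1$ and $xyz=1$. Then there is a matrix $A'$ over $K$, with the same rows, columns and matroid as $A$, in which the cross ratio of each ordered $U_{2,4}$-minor is the image under $f$ of its cross ratio in $A$.
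\end{theorem}

The next is a case of the Confinement Theorem of Pendavingh and van Zwam \cite{confine}.

\begin{theorem}\label{confinement}
Let $B$ be a $3$-connected submatrix of a $3$-connected matrix $A$. If $B$ can be scaled into a subfield $K'$ and $A$ cannot, then $A$ has a $3$-connected minor that cannot be scaled into $K'$, and that consists of a copy of $B$ with at most one more row and at most one more column.
\end{theorem}

The third follows from the determination of the totally free quaternary matroids by Geelen, Oxley, Vertigan and Whittle \cite{govw}. The minor $\Lambda$ is obtained by repeatedly removing fixed and cofixed elements.

\begin{theorem}\label{totallyfree}
Every $3$-connected quaternary matroid $N$ has a $3$-connected minor $\Lambda$, which has rank at most three or is a tipless free spike, such that, up to projective equivalence, each representation of $\Lambda$ extends in at most one way to a representation of $N$.
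\end{theorem}

The last two are due to Seymour \cite{seymour} and Atminas \cite[Theorem 2.1]{atminas}.

\begin{theorem}\label{rounded}
Any two elements of a $3$-connected nonbinary matroid belong to a common $U_{2,4}$-minor.
\end{theorem}

\begin{theorem}\label{chains}
There is an integer-valued function $f_{\ref{chains}}(n)$ satisfying the following: if neither a bipartite graph nor its bipartite complement has an induced $n$-edge matching, then each side has a partition into at most $f_{\ref{chains}}(n)$ classes so that, between any two classes, neighbourhoods are totally ordered by inclusion.
\end{theorem}

\section{Twisted Ladders}\label{secladder}

We first give the construction behind Theorem~\ref{infinite}.

\begin{lemma}\label{ladder}
Let $q\ge3$ be a prime power. There are $\GF(q^2)$-representable matroids $M_n$, for $n\ge3$, such that each $M_n$ is $\GF(q^j)$-representable for all large $j$, but $M_n$ is not $\GF(q^j)$-representable if $j$ is odd and $n\ge2q^j$.
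\end{lemma}
\begin{proof}
Define an abelian group $\Gamma$, written additively, a finite set $S\subseteq\Gamma$, and elements $s_0\in S$ and $g\in\Gamma$ as follows.
\begin{itemize}
\item If $q$ is odd, then $\Gamma=\bZ\times\GF(q)^*$, $S=\{1\}\times\GF(q)^*$, $s_0=(1,1)$ and $g=2s_0$.
\item If $q$ is even, then $\Gamma=\bZ$, $S=\{-1,1,2,\dots,q\}$, $s_0=1$ and $g=q+1$.
\end{itemize}
We build a graph with gains in $\Gamma$. Take a ladder whose rails $x_1\cdots x_n$ and $y_1\cdots y_n$ have all gains $0$, and whose rung $x_i\to y_i$ has gain $0$ for odd $i$ and $g$ for even $i$. Add a \emph{closing edge} $y_n\to x_1$ of gain $-s_0$. Finally add a \emph{bundle} from $x_n$ to $y_1$. This has an edge $x_n\to y_1$ of each gain $s\in S$. For each solution of $s_1+s_4=s_2+s_3$ in $S$, it also has a new vertex $w$, edges $x_n\to w$ of gains $s_1$ and $s_2$, and edges $w\to y_1$ of gains $0$ and $s_3-s_1$. Every path from $x_n$ to $y_1$ in the bundle has gain in $S$.

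A cycle that uses both the bundle and the closing edge meets the ladder either in its two rails, or in two paths with one rung each. Hence, up to sign, the gain of every cycle has one of the forms
\[0,\quad g,\quad s-s',\quad s+s_0-ig\ \ (0\le i\le2),\quad s+kg\ \ (k\in\bZ),\]
where $s,s'\in S$. Let $M_n$ be the frame matroid of this gain graph with all joints added \cite[Section 6.10]{oxley}. Since the joints form a basis, $M_n$ is $K$-representable if and only if the graph has gains in $K^*$ with the same balanced cycles.

Map $\Gamma$ to $\GF(q^j)^*$ by sending the generator of $\bZ$ to a primitive element and, for odd $q$, fixing $\GF(q)^*$. For large $j$ no nonzero cycle gain lies in the kernel. The same holds for $j=2$. Indeed, if $q$ is odd, then $s+kg$ maps to a nonsquare, and the other gains have first coordinate $0$ or $\pm2$, where $2<q+1$. If $q$ is even, then $q+1$ does not divide $s+kg$, and the other gains have absolute value at most $2(q+1)<q^2-1$.

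Now let $j$ be odd and $n\ge2q^j$, and suppose that suitable gains exist in $\GF(q^j)^*$. After switching, the rails and odd rungs have gain $1$, and the even rungs have a common gain $h$. Let $\phi(s)$ be the new gain of the edge $x_n\to y_1$ labelled $s$. Comparing balanced cycles shows that $\phi$ is injective, that the closing edge has gain $\phi(s_0)^{-1}$, and that
\begin{align*}
\phi(s_1)\phi(s_4)&=\phi(s_2)\phi(s_3)&&\text{if }s_1+s_4=s_2+s_3,\\
\phi(s)\phi(s_0)&=h^i&&\text{if }s+s_0=ig\text{ and }i\in\{0,1\}.
\end{align*}
The path from $y_1$ to $x_n$ that zigzags through the first $2k+1$ rungs has gain $kg$, and $s+kg\ne0$. Therefore
\begin{equation}\label{zigzag}
\phi(s)h^k\ne1\qquad(s\in S,\ 0\le k<q^j).
\end{equation}

If $q$ is odd, then $m\mapsto\phi(1,m)/\phi(s_0)$ is an injective homomorphism, so $\phi(S)=\phi(s_0)\GF(q)^*$. Also $h=\phi(s_0)^2$. The integer $e=(q^j-1)/(q-1)$ is odd, and $\phi(s_0)h^{(e-1)/2}=\phi(s_0)^e\in\GF(q)^*$. This contradicts (\ref{zigzag}).

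If $q$ is even, then the relations $(s-1)+(s+1)=s+s$ and $-1+3=1+1$ give $\phi(s)=cd^s$ for some $c$ and $d$. Now $c^2=\phi(-1)\phi(1)=1$, so $c=1$, and $h=\phi(q)\phi(1)=d^{q+1}$. As $q+1$ is coprime to $q^j-1$, we have $dh^k=1$ for some $0\le k<q^j$, again contradicting (\ref{zigzag}).
\end{proof}

\section{Bridging Separations}\label{secbridge}

We need to enlarge a submatrix to a $3$-connected one at small cost. Results of this kind are familiar for matroids, but we must preserve the entries as well.

\begin{lemma}\label{bridgeone}
Let $A$ be a $3$-connected paired matrix, and let $(Q,R)$ be a partition of a set $Z$ of elements with $\lambda(Q,R)=k\le1$ and $|Q|,|R|>k$. If $A'$ is a smallest minor of $A$ that has $A[Z]$ as a submatrix and satisfies $\kappa(Q,R)>k$, then $A'$ has at most $4k+2$ elements outside $Z$.
\end{lemma}
\begin{proof}
No pivot on a nonempty square submatrix outside $Z$ can preserve $A[Z]$ up to scaling. Otherwise some element could be either deleted or contracted while keeping $A[Z]$, and by Tutte's Linking Theorem one of these operations preserves $\kappa(Q,R)$.

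By minimality and \cite[Section 4]{ggk}, the elements outside $Z$ form a \emph{blocking sequence} $v_1,\dots,v_p$. This means that $\lambda(Q,R+v_1)$, each $\lambda(Q+v_i,R+v_{i+1})$, and $\lambda(Q+v_p,R)$ exceed $k$, and that no proper subsequence has this property. Such a sequence alternates between rows and columns. Each interior term $v$ has $\lambda(Q+v,R)=\lambda(Q,R+v)=k$. No term is zero on $Z$, since a pivot on one of its nonzero entries would preserve $A[Z]$. This settles the case $k=0$.

Let $k=1$. By symmetry, the block with rows in $Q$ and columns in $R$ is $uw^T\ne0$, and the opposite block is zero. After scaling, each interior column restricts to $u$ on $Z$ and each interior row to $w^T$, padded with zeros. A pivot on an entry $c\notin\{0,1\}$ between interior terms merely multiplies $uw^T$ by $1+c^{-1}$, so all such entries are $0$ or $1$. If $p\ge7$, there are consecutive interior terms $d,\rho,d',\rho'$ with $d$ a column. The definition of a blocking sequence gives $A'_{\rho d}=A'_{\rho'd'}=1$ and $A'_{\rho d'}=A'_{\rho'd}=0$, in both matrices of the pair. Pivoting on this identity matrix adds $2uw^T=0$ to $A[Z]$, a contradiction.
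\end{proof}

Let $A$ be a connected matrix with a $3$-connected submatrix $A[H]$, where $|H|\ge4$. A \emph{lobe} is a maximal set $L$ with $\lambda(L)\le1$ and $|L\cap H|\le1$. By submodularity and the $3$-connectivity of $A[H]$, the lobes partition the elements. They are all singletons exactly when $A$ is $3$-connected.

\begin{lemma}\label{bridge}
Let $A$ be a $3$-connected paired matrix, and let $H\subseteq Z$ be sets of elements with $A[H]$ $3$-connected and $|H|\ge4$. Then $A[Z]$ is a submatrix of a $3$-connected minor of $A$ with at most $|H|+21|Z-H|$ elements.
\end{lemma}
\begin{proof}
Let $t=|Z-H|$. After at most $t$ applications of Lemma~\ref{bridgeone} with $k=0$, we may assume that $A[Z]$ is connected and $|Z-H|\le3t$. The \emph{defect} of $A[Z]$, meaning its number of elements minus its number of lobes, is then at most $3t$. It suffices to show that a positive defect can be reduced by adding at most six elements.

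Let $Q$ be a lobe with $|Q|\ge2$, and let $A'$ be given by Lemma~\ref{bridgeone} for $Q$ and $R=Z-Q$. Each lobe of $A'$ meets $Z$ within a lobe of $A[Z]$, and none contains $Q$. So the defect drops, provided that every new element is a lobe by itself.

Suppose that a lobe $L$ with $|L|\ge2$ contains a new element. If $L\cap Z=\varnothing$, then replacing $L$ by one of its elements, as in a $2$-sum, contradicts the minimality of $A'$. Otherwise, delete the new elements of $L$. By minimality the resulting matrix has a set $Q'$ with $\lambda(Q')\le1$ that separates $Q$ from $R$. Passing to the complement if necessary, we have $L\cap Z\subseteq Q'$. The entries between $L$ and its complement form a block of rank one, and some element of $L\cap Z$ is nonzero in this block because $A[Z]$ is connected. Thus $\lambda(Q'\cup L)\le1$ in $A'$, a contradiction.
\end{proof}

\section{Spikes}

An \emph{$m$-spike} is a paired $m\times m$ matrix $A$ in which all off-diagonal entries of $A$ and $\bar A$ are $1$, the diagonal entries of $\bar A$ all equal $\omega$, and the diagonal entries $x_1,\dots,x_m$ of $A$ are distinct. Its matroid is the free spike. We call row $\rho_i$ and column $d_i$ together \emph{leg $i$}. Spikes have arbitrarily many cross ratios, and they are the reason that $\GF(2)$-regular matroids are excluded from Theorem~\ref{bounded}.

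\begin{lemma}\label{spike}
No exceptional matrix has a $256$-spike as a minor.
\end{lemma}
\begin{proof}
Suppose that an exceptional matrix $A$ has a $256$-spike as a submatrix.

\begin{claim}
In both $A$ and $\bar A$, each column is constant on the leg rows outside a common set of at most three legs. The same holds for rows.
\end{claim}
\begin{proof}[Proof of claim:]
Let a column $d$ have entries $p_i$ and $\bar p_i$ in row $\rho_i$. If $\bar p_i=\bar p_j$, then comparison with a third leg column gives $p_i=p_j$. If $\bar p_i=\omega\bar p_j\ne0$, then comparison with $d_i$ gives $p_i=x_ip_j$. So if a nonzero value $\bar p$ occurs, then $\omega\bar p$ occurs at most once. Finally, suppose that $\bar p_h=0$ and $\bar p_i=\bar p_j\ne0$ with $i\ne j$. The determinant on rows $\rho_h,\rho_i,\rho_j$ and columns $d_i,d_j,d$ is then zero in $\bar A$, but is $p_i(x_i+x_j)\ne0$ in $A$. Hence at most one of the four values is repeated.
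\end{proof}

Let $\gamma_d$ be the repeated value of column $d$ of $\bar A$, and $\tau_\rho$ that of row $\rho$. With a new row $g$ and a new column $t$, define a matrix over $\GF(4)$ by
\[\tilde A=\begin{pmatrix}\bar A+\tau\gamma^T&\tau\\ \gamma^T&0\end{pmatrix}.\]
Suppose that $\tilde A$ can be scaled into $\GF(2)$. Then $\bar A$ scales to $A_0+\theta\tau_0\gamma_0^T$, where $A_0,\tau_0,\gamma_0$ are over $\GF(2)$. As $M[A]$ is nonbinary, $\theta\notin\GF(2)$. Every subdeterminant has the form $\alpha+\beta\theta$ with $\alpha,\beta\in\GF(2)$, so replacing $\theta$ by an element outside $\GF(2)$ of any field preserves the matroid. Then $M[A]$ is $\GF(2)$-regular. We conclude that $M[\tilde A]$ is nonbinary.

\begin{claim}
There is a $3$-connected minor of $A$, consisting of the spike and at most $84$ other elements, for which $M[\tilde A]$ is still nonbinary.
\end{claim}
\begin{proof}[Proof of claim:]
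The legs with $g$ and $t$ form a connected submatrix of $\tilde A$ that scales into $\GF(2)$; call it the \emph{core}. Another element is \emph{attached} if it has a neighbour in the core. A pivot between two unattached elements commutes with the construction of $\tilde A$.

Allowing such pivots, choose a smallest set $W$ that together with the core contains an induced cycle $C$ of $\tilde A$ of value other than $1$. Then $W\subseteq C$. If three elements of $W$ were attached, they would cut $C$ into three arcs. Each arc closes up through the core to a closed walk that misses an element of $W$, and so has value $1$. The product of these values is the value of $C$, which is impossible. So at most two elements of $W$ are attached. If $|W|\ge5$, then $C$ has two consecutive unattached elements, and a pivot removes them. Thus $|W|\le4$, and Lemma~\ref{bridge} applies.
\end{proof}

Replace $A$ by this minor. Call a leg \emph{clean} if every element outside the spike takes its repeated value there. There are at least $256-3\cdot84=4$ clean legs; say legs $1,2,3,4$ are clean. In $\tilde A$, a clean leg is adjacent only to $g$ and $t$. Remove from $\tilde A$ all clean legs except $1$ and $2$, and let $N$ be the resulting matroid. The clean legs are identical in $\tilde A$, so $N$ is nonbinary. The submatrix on $H=\{\rho_1,d_1,\rho_2,d_2,g,t\}$ represents $M(K_4)$. For $i=1,2$, the set $\{\rho_i,d_i,g\}$ is a triangle of $N$ and $\{\rho_i,d_i,t\}$ is a triad.

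\begin{claim}
$N$ has a $U_{2,4}$-minor on $\{\rho_1,d_1,g,t\}$.
\end{claim}
\begin{proof}[Proof of claim:]
We recover $\bar A$ from $\tilde A$ by changing the $(g,t)$-entry to $1$, pivoting there, and deleting $g$ and $t$. So each $X\subseteq E(N)-H$ has $\lambda_N(X)\ge\lambda_{M[A]}(X)\ge\min(|X|,2)$. Hence $N$ is connected, and its lobes that avoid $H$ are singletons. If a lobe $L$ contains $h\in H$, then a triangle or triad through $h$ in $H$ shows that $\lambda_N(L-h)\le1$, so $|L|\le2$. Thus $N$ is a series-parallel extension of a $3$-connected matroid containing $H$.

By Theorem~\ref{rounded}, some $U_{2,4}$-minor of $N$ uses $\rho_1$ and $d_1$. Because of the triangle, $g$ is not contracted. If it is deleted, then it lies on the line of this minor and is parallel to neither $\rho_1$ nor $d_1$, so it can replace one of the other two elements. Dually we can bring in $t$. This does not displace $g$, which cannot be contracted.
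\end{proof}

This minor is obtained by pivoting on a nonsingular submatrix $\tilde A[S]$ that avoids the four elements, and has the form $\left(\begin{smallmatrix}\omega^2&1\\1&\sigma\end{smallmatrix}\right)$. So $\sigma\in\{1,\omega^2\}$. For a set $I\subseteq\{1,3,4\}$ of legs, the formula for the determinant of a rank-one update gives
\begin{align*}
\det\bar A[S\cup I]&=\det\tilde A[S]\,\omega^{2|I|}\,(1+\sigma+|I|\omega),\\
\det A[S\cup I]&=\prod_{i\in I}(x_i+1)\Bigl(\alpha+\beta\sum_{i\in I}(x_i+1)^{-1}\Bigr),
\end{align*}
where $\alpha$ and $\beta$ do not depend on $I$. The first expression vanishes for exactly one parity of $|I|$. So the second vanishes for two sets $I$ that differ by a single exchange. The $x_i$ are distinct, so $\alpha=\beta=0$. The second expression then vanishes for both parities, a contradiction.
\end{proof}

\section{Cross Ratios Near a Basis}\label{sectame}

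\begin{lemma}\label{poly}
There is an integer $n_0$ satisfying the following: for each $s$ there is a nonzero polynomial $P_s$ over $\GF(2)$ in $n_0$ variables that vanishes on $\Cr(B)^{n_0}$ whenever $B$ is a minor, with at most $s$ elements, of an exceptional matrix.
\end{lemma}
\begin{proof}
By Lemma~\ref{bridge}, with $A[H]$ representing $U_{2,4}$, we may take $B$ to be $3$-connected with at most $21s$ elements. There are finitely many choices for $N=M[B]$ and for a list of $n_0$ ordered $U_{2,4}$-minors of $N$, so it suffices to find a polynomial for each choice.

Let $V(N)$ be the variety over $\GF(2)$ of representations of $N$, normalised with respect to a basis and a spanning tree. Cross ratios are regular functions on it. Theorem~\ref{totallyfree} gives a morphism $V(N)\to V(\Lambda)$ that is injective on geometric points. Apart from finitely many possibilities, $\Lambda$ is a free spike of rank at least four. At a transversal basis, each representation of $\Lambda$ can be scaled so that its off-diagonal entries are $1$. Over $\GF(4)$ the diagonal entries lie outside $\GF(2)$ and no two have product $1$, so they are equal. By Lemma~\ref{spike}, the image of $B$ therefore lies in the closed subset of $V(\Lambda)$ where there are fewer than $256$ distinct diagonal entries. This subset has dimension less than $256$.

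In every case, then, $B$ lies in a closed subset of $V(N)$ that depends only on $N$, and whose dimension is less than an absolute constant $n_0$. Any $n_0$ regular functions on this subset satisfy a nonzero polynomial.
\end{proof}

A matrix is \emph{$c$-tame} if, for each of its minors $B$, the submatrices of $B$ with at most eight elements have at most $c$ cross ratios altogether.

\begin{lemma}\label{tame}
There is an integer $c_{\ref{tame}}$ so that every exceptional matrix is $c_{\ref{tame}}$-tame.
\end{lemma}
\begin{proof}
If $X$ is the set of cross ratios in question, then $P_{8n_0}$ vanishes on $X^{n_0}$. So $|X|\le\deg P_{8n_0}$.
\end{proof}

\begin{lemma}\label{shorten}
There is an integer-valued function $f_{\ref{shorten}}(s)$ satisfying the following: if $A$ is exceptional, $Z$ is a set of at most $s$ elements, and $x\ne1$ is the value of an induced cycle of $A$, then some minor of $A$ with at most $f_{\ref{shorten}}(s)$ elements has $A[Z]$ as a submatrix and $x$ as a cross ratio.
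\end{lemma}
\begin{proof}
Choose a minor $B$ with submatrix $A[Z]$, and an induced cycle of $B$ of value $x$, so that the cycle is as short as possible. It suffices to bound the length of any subpath $\rho_0,d_1,\rho_1,\dots,d_m,\rho_m$ that avoids $Z$, where the $\rho_i$ are rows. Scale the entries of this path to $1$. For each column $t$ and row $r$ in $Z$, set
\[\sigma_j(t)=\sum_{i\le j}B_{\rho_it},\qquad\sigma'_j(r)=\sum_{i\le j}B_{rd_i},\qquad\pi_j(r,t)=\sum_{1\le i\le j}\sigma'_i(r)B_{\rho_it}.\]

Pivoting on $(\rho_i,d_i)$ and deleting both elements adds row $\rho_i$ to row $\rho_{i-1}$. So for any $j_0<j_1<\cdots$, there is one minor whose $2\times2$ submatrices exhibit all the ratios
\[(\sigma_{j_{l+1}}(t)+\sigma_{j_l}(t))/(\sigma_{j_l}(t)+\sigma_{j_{l-1}}(t)).\]
If the $\sigma_j(t)$ took sufficiently many values, we could choose the $j_l$ greedily to obtain more than $c_{\ref{tame}}$ distinct ratios outside $\{0,1\}$. So the $\sigma_j(t)$ take boundedly many values, and likewise the $\sigma'_j(r)$. The $\pi_j(r,t)$ lie in the $\GF(2)$-span of the products of these values, so they too take boundedly many values.

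If $m$ is large in terms of $s$, there are therefore $0<a<b<m$ with $\sigma_a(t)=\sigma_b(t)$ and $\pi_a(r,t)=\pi_b(r,t)$ for all $r,t\in Z$. Pivot on the submatrix with elements $\rho_i,d_i$ for $a<i\le b$, and delete these elements. This shortens the cycle, and changes the $(r,t)$-entry by
\[\sum_{a<j\le i\le b}B_{rd_j}B_{\rho_it}=\pi_b(r,t)+\pi_a(r,t)+\sigma'_a(r)(\sigma_b(t)+\sigma_a(t))=0,\]
contradicting the choice of $B$.
\end{proof}

\begin{lemma}\label{goodbasis}
There is an integer $c_{\ref{goodbasis}}$ so that every exceptional matrix is equivalent to one whose induced cycles have at most $c_{\ref{goodbasis}}$ values.
\end{lemma}
\begin{proof}
Let $s_0=0$ and $s_{j+1}=f_{\ref{shorten}}(s_j)$. Set $P=P_{s_{n_0}}$ and $c_{\ref{goodbasis}}=\deg P+1$, and suppose that $A$ is a counterexample. We find minors $B_j$ with at most $s_j$ elements, and $x_1,\dots,x_j\in\Cr(B_j)$, such that substituting $x_1,\dots,x_j$ into $P$ leaves a nonzero polynomial. Given $B_j$, take a matrix equivalent to $A$ that has it as a submatrix. Some value $x_{j+1}\ne1$ of an induced cycle keeps the polynomial nonzero, and Lemma~\ref{shorten} provides $B_{j+1}$. The minor $B_{n_0}$ contradicts Lemma~\ref{poly}.
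\end{proof}

\section{Corners}\label{seccorner}

This section studies the structure that appears when exactly one basis of a paired matrix degenerates at a valuation. For a matrix $b$, write
\[b^+=\begin{pmatrix}0&\mathbf1^T\\ \mathbf1&b\end{pmatrix}.\]
A \emph{corner} is a pair $(a,b)$ of matrices with the same rows and columns, $a$ over $\bZ_3$ and $b$ over a field, such that
\begin{itemize}
\item some row and some column are zero in both $a$ and $b$, and
\item for each nonempty square submatrix $a[S]$, the matrix with entries $\omega^{a_{\rho d}}$ on $S$ is singular if and only if $b[S]^+$ is singular.
\end{itemize}
The second condition is unaffected by adding a constant to a row or column of $a$ or $b$. We regard a corner as one matrix whose entries are pairs.

\begin{lemma}\label{corner}
There is an integer-valued function $f_{\ref{corner}}(c)$ so that, if $(a,b)$ is a corner and $b$ has at most $c$ distinct entries, then $|\Cr(b^+)|\le f_{\ref{corner}}(c)$.
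\end{lemma}
\begin{proof}
We will show that $b$ scales to the sum of a binary matrix and a matrix with boundedly many constant blocks. Every claim below also holds with rows and columns interchanged.

\begin{claim}\label{local}
Let $\rho,\rho',\rho''$ be rows.
\begin{enumerate}
\item[(i)] The vector $a_{\rho'}-a_\rho$ agrees on two columns if and only if $b_{\rho'}+b_\rho$ does.
\item[(ii)] The set of values of $(a_{\rho'}-a_\rho,\ a_{\rho''}-a_\rho)$ contains no product of two $2$-element sets.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim:]
Part (i) is the $2\times2$ case of the definition. In (ii), such a product has the form $\{x,x+1\}\times\{y,y+1\}$. By (i), the vector $b_{\rho'}+b_\rho$ changes by some $\alpha$ between $x$ and $x+1$, and $b_{\rho''}+b_\rho$ changes by some $\beta$ between $y$ and $y+1$. Apply (i) to $\rho'$ and $\rho''$. The columns $(x,y)$ and $(x+1,y+1)$ give $\alpha=\beta$, and the other two give $\alpha\ne\beta$.
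\end{proof}

Taking $\rho$ to be the zero row shows that two entries in one row that agree in $a$ also agree in $b$. A \emph{chain} is a matrix with at most two distinct entries in which, for each value, the sets of columns where the rows take that value are nested.

\begin{claim}\label{partition}
The rows and columns have partitions, into a number of classes bounded in terms of $c$, for which every block is a chain.
\end{claim}
\begin{proof}[Proof of claim:]
For $\sigma\in\bZ_3$, consider the bipartite graph of positions where $a=\sigma$. Suppose that it or its bipartite complement has a large induced matching. Ramsey's theorem then gives a $4\times4$ submatrix that is constant above, on and below the diagonal, whose diagonal $a$-value differs from the other two. If those two agree, a principal $2\times2$ submatrix violates \ref{local}(i). Otherwise we may take the three $a$-values to be $0,1,2$. Then $(a_1-a_2,a_3-a_2)$ takes the values $(2,0),(2,1),(0,1),(0,0)$, violating \ref{local}(ii).

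Applying Theorem~\ref{chains} three times, we may therefore pass to a block in which, for each $\sigma$, the sets $S_\sigma(\rho)=\{d:a_{\rho d}=\sigma\}$ are nested. We next split its rows into at most seven classes, on each of which every column takes at most two $a$-values.

Say that $\rho$ has \emph{type $\sigma$} if some row $\rho'$ has $S_\tau(\rho)\subsetneq S_\tau(\rho')$ for both $\tau\ne\sigma$. Suppose that $\rho_0$ and $\rho_1$ have type $2$, and that a column $d$ takes the values $0$ and $1$ on them respectively. Let $\rho_0'$ witness the type of $\rho_0$, and let $e\in S_1(\rho_0')-S_1(\rho_0)$. Then $e\in S_2(\rho_0)$. Since $d\in S_1(\rho_1)-S_1(\rho_0')$, nestedness gives $e\in S_1(\rho_1)$. So $S_2(\rho_0)\not\subseteq S_2(\rho_1)$. By symmetry the reverse inclusion also fails, a contradiction. Thus the rows of any one type form a suitable class.

Any two rows with no type share one of their three sets. So their triples $(|S_0|,|S_1|,|S_2|)$, which have a fixed sum and determine the rows, pairwise share a coordinate. If three distinct triples share the same coordinate, then all do, and these rows form a suitable class. Otherwise there are at most four distinct such rows.

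Now take the common refinement over all blocks, and split the columns according to their sets of $a$-values on each row class. In each resulting block $a$ is a chain. By nestedness and the remark before the claim, $b$ is a function of $a$ on the block.
\end{proof}

Call this partition $\cP_0$. Obtain $\cP_{n+1}$ from $\cP_n$ by splitting each class according to the sets of entries that its members take on the opposite classes of $\cP_n$. The size of $\cP_n$ is bounded in terms of $c$ and $n$.

Suppose that the lemma fails, and take a nonprincipal ultraproduct of corners with $|\Cr(b^+)|\to\infty$. This is an infinite corner over a field $k$, with finitely many distinct entries and with finite partitions $\cP_n$. A \emph{cell} is the intersection of a decreasing sequence of classes, one from each $\cP_n$. By countable saturation cells are nonempty. The row cells form a profinite space $X$, and the column cells form a profinite space $Y$.

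For $P\in X$ and $Q\in Y$, let $\Sigma(P,Q)$ be the set of entries that occur in every block containing $P\times Q$. By saturation and the definition of $\cP_{n+1}$, each row in $P$ takes exactly these entries on $Q$, and each column in $Q$ takes exactly these entries on $P$. Call $PQ$ an \emph{edge} if $|\Sigma(P,Q)|=2$. Its \emph{step} is the sum of its two $b$-values, which is nonzero. There are finitely many steps, and the edges with a given step form a closed subset of $X\times Y$.

We \emph{orient} an edge $PQ$ by choosing one of its two entries. A row in $P$ is \emph{after} a column in $Q$ if they meet in the chosen entry, and is \emph{before} it otherwise. The \emph{sign} of the edge is the chosen $a$-value minus the other one. As the block is a chain with no constant row or column, the orientation gives total preorders of $P$ and of $Q$, with no first or last members.

Two oriented edges with a common end are \emph{coherent} if their signs agree exactly when their steps agree. By \ref{local}(i), coherent edges never order two members of their common end strictly in opposite ways. Hence `sufficiently late' has the same meaning for both edges, as does `sufficiently early'.

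Call $Q$ and $Q'$ \emph{twins} if $\Sigma(P,Q)=\Sigma(P,Q')$ for all $P$, and similarly for row cells.

\begin{claim}\label{twins}
The edges at a cell have at most two distinct steps. If edges $PQ$ and $PQ'$ have the same step, then $Q$ and $Q'$ are twins.
\end{claim}
\begin{proof}[Proof of claim:]
Given three edges at $P$ with distinct steps, give the first sign $1$ and the others sign $-1$. The second and third are both coherent with the first. So a late row and an early row of $P$ differ in $a$ by $-1$ on a column from each of these two edges, contrary to \ref{local}(i).

For the second part, give both edges sign $1$, and let $\rho_1$ be any row. If the cell of $\rho_1$ is adjacent to $Q$, then that edge can be oriented coherently with $PQ$. So $\rho_1$ is constant on the sufficiently late columns of $Q$, is constant on the sufficiently early ones, and takes no other entries on $Q$. The same holds for $Q'$.

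Choose in turn, each sufficiently late, a row $\rho\in P$, columns $d\in Q$ and $d'\in Q'$, a row $\rho'\in P$, and columns $e\in Q$ and $e'\in Q'$. On $d,e,d',e'$, the pair $(a_{\rho_1}-a_\rho,a_{\rho'}-a_\rho)$ takes values $(x,1),(x,0),(x',1),(x',0)$. By \ref{local}(ii) we have $x=x'$. So the difference between the late $a$-values of $\rho_1$ on $Q$ and on $Q'$ does not depend on $\rho_1$. The zero row shows that this difference is zero. The early values agree by symmetry.
\end{proof}

\begin{claim}\label{three}
If $PQ$, $PQ'$ and $P'Q$ are edges with steps $\alpha$, $\beta$ and $\gamma$, where $\beta\ne\alpha\ne\gamma$, then $\alpha+\beta+\gamma=0$.
\end{claim}
\begin{proof}[Proof of claim:]
Give $PQ$ sign $1$ and the other two edges sign $-1$. Choose an infinite sequence of rows and columns that cycles through the four cells, each term being sufficiently late. After adding constants, an entry on one of the three edges is $(0,0)$ when the row precedes the column. Otherwise it is $(1,\alpha)$, $(2,\beta)$ or $(2,\gamma)$ respectively. By Ramsey's theorem there are entries $(u,u')$ and $(w,w')$ so that every finite word in the four cells is realised by a subsequence in which each entry of $P'\times Q'$ is $(u,u')$ when the row precedes the column, and is $(w,w')$ otherwise.

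Let $\rho\in P$ precede $\rho'\in P'$. On columns of $Q$ in the three possible positions, the difference $\rho'-\rho$ takes the values $(0,0)$, $(1,\alpha+\gamma)$ and $(2,\gamma)$. On columns of $Q'$ it takes the values $(w,w')$ and $(w+1,w'+\beta)$, and by \ref{local}(i) these are among the former three. So $\beta$ is $\alpha+\gamma$, $\alpha$ or $\gamma$, according as $w$ is $0$, $1$ or $2$.

If instead $\rho'$ precedes $\rho$, then the values on $Q$ are $(0,0)$, $(1,\alpha+\gamma)$ and $(2,\alpha)$, and those on $Q'$ include $(u,u')$ and $(u+1,u'+\beta)$. So $\beta$ is $\alpha+\gamma$, $\gamma$ or $\alpha$, according as $u$ is $0$, $1$ or $2$.

If the claim fails, we thus have $\beta=\gamma$, $(w,w')=(2,\gamma)$ and $(u,u')=(1,\alpha+\gamma)$. The word $P,Q,Q',P,P',Q,Q',P$ then gives the submatrices
\[a[S]=\begin{pmatrix}0&0&0&0\\1&2&0&0\\2&2&0&1\\1&2&1&2\end{pmatrix},\qquad
b[S]=\begin{pmatrix}0&0&0&0\\ \alpha&\gamma&0&0\\ \gamma&\gamma&0&\alpha+\gamma\\ \alpha&\gamma&\alpha&\gamma\end{pmatrix}.\]
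In the matrix with entries $\omega^{a_{\rho d}}$, the sum of columns $1$ and $3$ is $\omega$ times the sum of columns $2$ and $4$. But $\det b[S]^+=(\alpha+\gamma)^3\ne0$, a contradiction.
\end{proof}

\begin{claim}
There are locally constant functions $\mu\colon X\to k^*$ and $\nu\colon Y\to k^*$ so that each edge $PQ$ has step $\mu(P)\nu(Q)$.
\end{claim}
\begin{proof}[Proof of claim:]
For each set $\{\alpha,\beta\}$ of two nonzero elements of $k$, let $F_{\{\alpha,\beta\}}$ consist of the row cells that have edges of both steps $\alpha$ and $\beta$, together with those joined by an edge of step $\alpha$ or $\beta$ to a cell that has an edge of step $\alpha+\beta$. These sets are closed unions of twin classes, and only finitely many are nonempty. They are disjoint: this follows from \ref{three} for a cell with two steps, and from \ref{twins} for a cell with one.

The twin classes are the fibres of a continuous map from $X$ to a product of finite sets, namely the map that records the set of entries of $P$ on each column class of each $\cP_n$. The images of the sets $F_{\{\alpha,\beta\}}$ are closed and disjoint, so they can be separated by clopen sets. Hence there is a locally constant $\mu\colon X\to k^*$ that is constant on twin classes and equals $\alpha\beta$ on $F_{\{\alpha,\beta\}}$.

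For an edge $PQ$ of step $\alpha$, set $\nu(Q)=\alpha/\mu(P)$. This is well defined. Indeed, if $Q$ has only one step then its neighbours are twins, and if it has steps $\alpha$ and $\gamma$ then every edge gives the value $(\alpha+\gamma)^{-1}$. The finitely many level sets of $\nu$ are closed, so $\nu$ extends to a locally constant function on $Y$.
\end{proof}

By compactness, there is an $n$ such that $\mu$ and $\nu$ are constant on the classes of $\cP_n$, and the two $b$-values of each nonconstant block of $\cP_n$ differ by the corresponding product $\mu\nu$. Such constants then exist in almost all factors of the ultraproduct. In each of these factors, $b^+$ scales to $Z+G$, where $Z$ is over $\GF(2)$ and $G$ is constant on the blocks of a partition of bounded size. Every subdeterminant of $Z+G$ lies in the $\GF(2)$-span of the boundedly many distinct subdeterminants of $G$. So $|\Cr(b^+)|$ is bounded in almost all factors, a contradiction.
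\end{proof}

\section{Cross Ratios Far from a Basis}\label{secunits}

\begin{lemma}\label{grow}
If $A$ is $c$-tame and $\Cr(A)\not\subseteq X$, then $A$ has a submatrix $B$ with $1\le|\Cr(B)-X|\le c$.
\end{lemma}
\begin{proof}
Let $B$ be a minimal submatrix with $\Cr(B)\not\subseteq X$. If a $U_{2,4}$-minor of $M[B]$ on a set $Q$ has a cross ratio outside $X$, then by minimality it is obtained by contracting all columns outside $Q$ and deleting all rows outside $Q$. Pivot $B$ so that one such minor, on $Q_0$, is a submatrix. Any other, on $Q$, is then a minor of the submatrix on $Q_0\cup Q$, which has at most eight elements.
\end{proof}

\begin{theorem}\label{fixedfield}
Let $K$ be a field, $Y\subseteq K^*$ be finite, and $c$ be an integer. Let $\cC$ be the class of $c$-tame paired matrices over $K$ whose induced cycles all have values in $Y$. Then the members of $\cC$ have only finitely many cross ratios altogether.
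\end{theorem}
\begin{proof}
The class $\cC$ is closed under taking submatrices. Let $L$ be the field generated by $Y$. We scale each member of $\cC$ so that its nonzero entries lie in the group generated by $Y$.

\begin{claim}\label{anchor}
For each $j$ there is a finite set $X_j\subseteq L-\{0,1\}$ so that every $A\in\cC$ satisfies $\Cr(A)\subseteq X_j$ or $|\Cr(A)\cap X_j|\ge j$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $U_N$ be the union of the sets $\Cr(B)$ over all $B\in\cC$ with $|\Cr(B)|\le N$. We first show that $U_N$ is finite. Regard each $\Cr(B)\cup\{1\}$ as an abstract structure, recording the relations $x+y=1$ and $xyz=1$ and naming its members that lie in $Y\cup\{1\}$. There are finitely many isomorphism types. Given an isomorphism $f$ from the structure of $B$ to another, Theorem~\ref{transfer} gives a matrix with the same matroid and the same cycle values as $B$. This matrix is a scaling of $B$, so $f$ is the identity. Thus the isomorphism type determines $\Cr(B)$.

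Let $X_0=\varnothing$ and $X_{i+1}=X_i\cup U_{|X_i|+c}$. By Lemma~\ref{grow}, if $\Cr(A)\not\subseteq X_i$ then $\Cr(A)$ meets $X_{i+1}-X_i$. The claim follows.
\end{proof}

Let $j=f_{\ref{corner}}(c+1)+1$ and $X=X_j$. Consider the ring generated by the members of $Y$, the sums of two distinct members of $X\cup\{0,1\}$, and the inverses of all these. Let $R$ be its integral closure in $L$. Then $R$ is a finitely generated normal domain, and so its unit group $R^*$ is finitely generated \cite[Chapter 2, \S7]{lang}.

\begin{claim}\label{units}
Every nonzero subdeterminant of a member of $\cC$ lies in $R^*$.
\end{claim}
\begin{proof}[Proof of claim:]
Otherwise there are a height-one prime of $R$, with valuation $v$, and a square matrix $A\in\cC$ whose determinant $z$ has $0<v(z)<\infty$. Choose $A$ minimal for this $v$, so that its proper nonzero subdeterminants have valuation zero. Modulo $v$, the columns of $A$ form a minimal dependent set, and so do its rows. Hence the adjugate of $A$ has no zero entry. By Jacobi's identity, every nonzero subdeterminant of $A^{-1}$ of positive order has valuation $-v(z)$.

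Scale $zA^{-1}$ by elements of valuation zero to a matrix $B$ whose first row and column are all ones. Then $B$ is equivalent to $A$, it has no zero entry, and its nonzero subdeterminants of order $m\ge1$ have valuation $(m-1)v(z)$. So $B=\mathbf1\mathbf1^T+z\hat b$, where the entries of $\hat b$ have nonnegative valuation. Let $b$ be the reduction of $\hat b$ modulo $v$. Scale the first row and column of $\bar B$ to ones as well, and write its entries as $\omega^{a_{\rho d}}$. For a square submatrix $B[S]$ of order $m$, we have
\begin{equation}\label{border}
\det B[S]=z^{m-1}\det\begin{pmatrix}z&\mathbf1^T\\ \mathbf1&\hat b[S]\end{pmatrix}.
\end{equation}
For $m\ge1$, the determinant on the right is zero or has valuation zero, and it reduces to $\det b[S]^+$. Thus $(a,b)$ is a corner. By tameness, $b$ has at most $c+1$ distinct entries.

As $B$ is nonsingular of order at least two, it has an entry $x\ne1$. This is a cross ratio with $v(x+1)>0$, so $x\notin X$. By \ref{anchor}, at least $j$ members of $X$ are cross ratios of $B$. Each of them, say $y$, comes from the six bases of a $U_{2,4}$-minor, and is computed from the six corresponding determinants on the right of (\ref{border}). These have valuation zero, except that $S=\varnothing$ gives $z$. That case does not occur, because $v(y)=v(y+1)=0$. So $y$ reduces to a cross ratio of $b^+$. Distinct members of $X$ have distinct reductions, so $|\Cr(b^+)|\ge j$. This contradicts Lemma~\ref{corner}.
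\end{proof}

It follows that every cross ratio $x$ of a member of $\cC$ has $x,x+1\in R^*$. Let $L^2$ be the subfield of squares, and let $\Omega=\{x\in R^*-L^2:x+1\in R^*\}$. The set $\Omega$ is finite, by a standard argument for the unit equation (compare \cite{voloch}). Write $x=\gamma s^2$ and $x+1=\gamma't^2$, where $\gamma$ and $\gamma'$ come from a fixed finite set of representatives of $R^*$ modulo squares. As $x\notin L^2$, the elements $\gamma$ and $\gamma'$ are linearly independent over $L^2$. So the equation $\gamma s^2+\gamma't^2=1$ determines $s$ and $t$. It remains to limit the Frobenius powers that can occur.

\begin{claim}\label{frobenius}
Let $B$ be a $3$-connected matrix over $L$ that cannot be scaled into $L^2$, with $\Cr(B)\subseteq R^*$. Then $\Cr(B)$ lies in a finite set that depends only on $R$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $x\in\Cr(B)-\Omega$, so that $x\in L^2$. Apply Theorem~\ref{confinement} to the minor $D=\left(\begin{smallmatrix}1&1\\1&x\end{smallmatrix}\right)$. Suppose that one added row or column already prevents scaling into $L^2$. It is then a multiple of $(1,y)$ with $y\notin L^2$, and $x=y\cdot(x/y)$ is a product of two members of $\Omega$.

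Otherwise we obtain a $3$-connected minor $\left(\begin{smallmatrix}D&g\\h&w\end{smallmatrix}\right)$ in which $w$ is the only entry outside $L^2$. In $(D\ g)$, the column $g$ is parallel to at most one element of $D$. Dually, $h$ is in series with at most one. These are not the same element, since it would form a $2$-separating set with the two new elements. We can therefore pivot within $D$ so that $g$ and $h$ have no zero entries. This replaces $x$ by one of the at most six members $x'$ of $\Cr(D)$. Now the four cross ratios $wD_{il}/(g_ih_l)$ lie in $\Omega$, and $x'$ is their alternating product.
\end{proof}

Finally, let $x$ be a cross ratio of a member of $\cC$, and let $A$ be a minimal submatrix with $x\in\Cr(A)$. Then $A$ is $3$-connected. If all its cycle values are algebraic over $\GF(2)$, then $x$ lies in the finite field of constants of $L$. Otherwise, let $t$ be maximal such that the values of its induced cycles are all $2^t$-th powers in $L$. As $Y$ is finite and $L$ is finitely generated, $t$ is bounded. Scale $A$ into $L^{2^t}$ and take $2^t$-th roots of its entries. Since $R$ is normal, the resulting matrix satisfies the hypotheses of \ref{frobenius}. So there are finitely many possibilities for $x$.
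\end{proof}

\section{The Main Theorems}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Suppose that there are exceptional matrices $A_i$, over fields $K_i$, with $|\Cr(A_i)|\to\infty$. Let $c=c_{\ref{tame}}$. By Lemma~\ref{goodbasis}, we may assume that the values of the induced cycles of $A_i$ lie in a set $Y_i\subseteq K_i^*$ of bounded size, with $1\in Y_i$.

Let $X_{i,0}=\varnothing$. While $X_{i,j}\ne\Cr(A_i)$, use Lemma~\ref{grow} to choose a submatrix $B_{i,j}$ of $A_i$ with $1\le|\Cr(B_{i,j})-X_{i,j}|\le c$, and set $X_{i,j+1}=X_{i,j}\cup\Cr(B_{i,j})$. For each $j$ and all large $i$, the set $X_{i,j}$ is defined and $j\le|X_{i,j}|\le cj$.

Let $K$ be a nonprincipal ultraproduct of the $K_i$, and let $Y$ and $X_j$ be the ultraproducts of the sets $Y_i$ and $X_{i,j}$. These are finite, and $|X_j|\ge j$. Fix $j$. For almost all $i$ there is a bijection from $X_{i,j}\cup Y_i$ to $X_j\cup Y$ that respects the two subsets, fixes $1$, and preserves the equations $x+y=1$ and $xyz=1$. Apply Theorem~\ref{transfer} with this bijection to $B_{i,0},\dots,B_{i,j-1}$. We obtain $c$-tame paired matrices over $K$ whose induced cycles have values in $Y$, and whose cross ratios cover $X_j$. As $j$ is arbitrary, this contradicts Theorem~\ref{fixedfield}.
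\end{proof}

For the next two proofs, a \emph{system} is a set of equations of the forms $x+y=1$, $xy=1$ and $xyz=1$, in at most $c_{\ref{bounded}}$ nonzero unknowns. There are finitely many systems. Let $M$ be a $3$-connected quaternary matroid that is $K$-representable but not $\GF(2)$-regular. By Theorems~\ref{bounded} and~\ref{transfer}, there is a system with a solution in $K$ such that $M$ is representable over every field of characteristic two in which that system has a solution.

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $K$ and $K'$ be proper extensions of $\GF(2)$ in which the same systems have solutions. By the preceding paragraph, they represent the same $3$-connected quaternary matroids. Representability over a field is preserved by minors, direct sums and $2$-sums, so they represent the same quaternary matroids. There are thus finitely many classes $\cM(\{\GF(4),K\})$ with $K$ of characteristic two. Each $\cM(\cF)$ in the theorem is an intersection of such classes.
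\end{proof}

\begin{proof}[Proof of Theorem~\ref{onefield}]
Suppose that a system has a solution in a field with no $\GF(4)$-subfield. The field generated by the solution has a field of constants $\GF(2^e)$ with $e$ odd, and is the function field of a geometrically irreducible variety over $\GF(2^e)$. By the Lang--Weil theorem \cite{lw}, the system has a solution in $\GF(2^{el})$ for every large $l$, and hence in a finite field of odd degree. Let $j>1$ be an odd common multiple of these degrees, taken over the finitely many such systems. Then $\GF(2^j)$ represents all the $3$-connected matroids in question, and therefore all of them. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
For each odd $j$, Lemma~\ref{ladder} gives a matroid that lies outside $\cM(\{\GF(q^2),\GF(q^j)\})$, but lies in $\cM(\{\GF(q^2),\GF(q^{j'})\})$ for all large $j'$. So no class arises from infinitely many odd $j$.
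\end{proof}

\end{document}
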